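# The optimal price of anarchy of autobidding auctions is 2 − 1/n

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best price of anarchy that a prior-free auction can achieve for $n$ value-maximizing autobidders. It is $2-1/n$ for every $n\ge2$, with or without budgets. A truthful auction attains it: the second-price auction with independent Pareto-distributed boosts. A proportional first-price auction attains it too. Both upper bounds rest on the principle that an autobidder equalizes marginal costs.

## 1. The problem and the results

### Model

There are $n\ge 2$ bidders and finitely many queries. Bidder $i$ has values $v_{ij}\ge0$ and a budget $B_i\in(0,\infty]$.

An *auction* maps bids $b\in\mathbb R_+^n$ to winning probabilities $x_i(b)$, with $\sum_i x_i\le1$, and to expected payments $p_i(b)\ge0$. A zero bid pays nothing. The same auction runs separately on each query and sees only that query's bids.

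Write $V_i=\sum_j v_{ij}x_{ij}$ for bidder $i$'s value, $P_i=\sum_jp_{ij}$ for her spend, and $R_j=\sum_ip_{ij}$ for the revenue of query $j$. She maximizes $V_i$ subject to the budget and return-on-spend constraints
$$P_i\le\min(B_i,V_i).$$
Bids satisfying this are *feasible*. The liquid welfare is $\mathrm{LW}=\sum_i\min(B_i,V_i)$, and $\mathrm{OPT}$ is its maximum over all fractional allocations.

We use the following solution concepts. Each requires feasibility for all bidders.

- In a *pure Nash equilibrium*, no bidder has a feasible deviation that raises her value. In an *$\eta$-equilibrium*, none raises it by more than a factor $1+\eta$.
- A *coarse correlated equilibrium* is a random bid profile from which no feasible fixed deviation raises a bidder's value. Here $V_i,P_i,R_j$ denote expectations. This includes pure and mixed Nash equilibria.
- In an *autobidding equilibrium with cap $A$* (following [7]), bids are uniform: $b_{ij}=\mu_iv_{ij}$ with $0<\mu_i\le A$. Moreover, $P_i=\min(B_i,V_i)$ unless $\mu_i=A$.

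The price of anarchy (PoA) is the supremum of $\mathrm{OPT}/\mathrm{LW}$ over instances and pure Nash equilibria.

### Previous results

The second-price auction has PoA 2 under uniform undominated bidding [1]. Without budgets, the first-price auction also has PoA 2 [6, 8]. Mehta [10] showed that randomization can beat 2, which raised the question of the best possible ratio (see also the survey [2]). The best previous bounds I know are these.

| Setting | Previous bound | This paper |
|---|---|---|
| Truthful, $n=2$ | about $1.896$ (Mehta [10]) | $3/2$ |
| Truthful, $n\ge3$ | $2$; [10] remarks without proof that less than 2 is possible | $2-1/n$ |
| Any auction, $n=2$ | $3/2$, tight (Cai et al. [4]) | attained truthfully |
| Any auction, $n\ge3$ | $2-\frac1{4n+1}$ (Cai et al. [4]) | $2-1/n$ |
| With budgets | $1.8$ for $n=2$, and $2$ in general (Liaw, Mehta, Zhu [9]) | $2-1/n$ |
| Lower bound, general $n$ | $2-\frac4{n+4}$ for even $n$ (Liaw, Mehta, Perlroth [8]) | $2-1/n$ |

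The upper bounds of [4] use the auction $\mathsf{pFPA}_r$. Bidder $i$ wins with probability $b_i^r/\sum_kb_k^r$ and pays her bid if she wins, except that a sole positive bidder wins for free. They take $r=1$ for two bidders and $r=2n$ in general. Their general bound needs only undominated bids, whereas Theorem 2 below concerns equilibria.

### New results

Put
$$\tau=\frac n{(n-1)^2}.$$

**The boosted second-price auction $\mathsf{BSP}$.** Draw $U_1,\dots,U_n$ independently and uniformly from $(0,1)$. The bidder with the highest score $b_kU_k^{-\tau}$ wins, and she pays the bid at which she would have tied for first place. Nobody wins if all bids are zero.

For every draw this is a weighted second-price auction, so it is truthful.

**Theorem 1.** In $\mathsf{BSP}$, the bound $\mathrm{OPT}\le(2-1/n)\mathrm{LW}$ holds in every coarse correlated equilibrium. It also holds in every autobidding equilibrium with cap $A\ge1+\tau$, and such equilibria always exist. The constant is tight.

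**Theorem 2.** The auction $\mathsf{pFPA}_{n-1}$ has a pure Nash equilibrium in every instance, and its PoA is $2-1/n$.

**Theorem 3.** The following hold even without budgets.

(a) Suppose that each bidder's winning probability against all-zero rival bids attains its maximum. Suppose also that every one-query instance with equal values has a pure Nash equilibrium. Then the PoA is at least $2-1/n$.

(b) Suppose instead, as in [8], that the auction is anonymous, that $x_i$ is nondecreasing in $b_i$, and that the price per win is nondecreasing in all bids and tends to infinity along $(b,\dots,b)$. Then for every $\eta>0$, the supremum of $\mathrm{OPT}/\mathrm{LW}$ over $\eta$-equilibria is at least $2-1/n$.

Part (a) needs neither anonymity nor monotonicity, and both auctions above satisfy its hypotheses. So $2-1/n$ is the optimal ratio, and giving up truthfulness does not improve it.

### The idea

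Aggarwal, Perlroth, Schvartzman and Zhao [3] study revenue competition between platforms. They show that an autobidder equalizes her marginal cost per unit of value across platforms. They also show that in a first-price auction the marginal cost is the price times an *elasticity* factor, determined by the bid landscape.

We treat each query as a platform and use randomization to choose the elasticity.

- In $\mathsf{BSP}$, marginal cost is always at least $1+\tau$ times the average price. Equalization then forces a bidder who is below her budget to bid at least $(1+\tau)v_{ij}$ on every contested query.
- In $\mathsf{pFPA}_{n-1}$, the elasticity is an increasing function of the bidder's own winning probability. Equalization then yields a single threshold probability that separates her profitable queries from her unprofitable ones.

## 2. An accounting lemma

The following argument, which charges lost value to revenue, is standard [1, 9, 10].

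**Lemma 4.** Consider a feasible, possibly random, bid profile. Suppose that for every bidder $i$ with $V_i<B_i$ and all $y_j\in[0,1]$,
$$\sum_jy_jv_{ij}\le V_i+\Big(1-\frac1n\Big)\sum_jy_jR_j.\tag{1}$$
Then $\mathrm{OPT}\le(2-1/n)\mathrm{LW}$.

*Proof.* Let $(y_{ij})$ be an optimal allocation. A bidder with $V_i\ge B_i$ contributes at least as much to LW as to OPT. Sum (1) over the other bidders and use $\sum_iy_{ij}\le1$. This gives $\mathrm{OPT}\le \mathrm{LW}+(1-1/n)\sum_jR_j$. By feasibility, $\sum_jR_j=\sum_iP_i\le\mathrm{LW}$. ∎

## 3. The truthful auction

Consider one query and put $w_k=b_k^{1/\tau}$. The winner is the bidder minimizing $U_k/w_k$. As a function of $w$, this is the allocation rule of Sanghavi and Hajek [11].

**Lemma 5.** If $b_k>0$, then
$$(1+\tau)p_k=b_kx_k-\tau\int_{1/w_k}^\infty t^{-1-\tau}\prod_{l\ne k}(1-w_lt)_+\,dt.$$
In particular $(1+\tau)p_k\le b_kx_k$, with equality unless $k$ is the unique highest bidder.

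*Proof.* Let $M=\min_{l\ne k}U_l/w_l\in(0,\infty]$, so that $\Pr(M>t)=\prod_{l\ne k}(1-w_lt)_+$. Bidder $k$ wins when $U_k<w_kM$, and then pays $(U_k/M)^\tau$. Condition on $M$.

If $M\le1/w_k$, she wins with probability $w_kM$, and $1+\tau$ times her expected payment is $b_kw_kM$. Otherwise she wins surely, and $1+\tau$ times her expected payment is
$$M^{-\tau}=b_k-\tau\int_{1/w_k}^Mt^{-1-\tau}dt.$$
Now average over $M$. ∎

The main technical step is the next inequality, proved in Section 4.

**Lemma 6.** For every bid vector and every bidder $i$,
$$\frac{b_i}{1+\tau}(1-x_i)\le\Big(1-\frac1n\Big)\sum_kp_k.$$

### Proof of Theorem 1

Consider the following condition.

> $(*)$ For every $i$ with $V_i<B_i$ and every $j$, almost surely $b_{ij}\ge(1+\tau)v_{ij}$ or $x_{ij}=1$.

Under $(*)$, Lemma 6 gives $\mathbb E[v_{ij}(1-x_{ij})]\le(1-1/n)R_j$ for these bidders. Since $y_j\le x_{ij}+y_j(1-x_{ij})$, inequality (1) follows. So the welfare bound holds for every feasible profile satisfying $(*)$, and it remains to verify $(*)$. We may ignore bidders whose values are all zero.

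**Coarse correlated equilibria.** Fix $i$ with $V_i<B_i$. For $\mu>0$, let $V(\mu)$ and $P(\mu)$ be her expected value and spend if she deviates to the bids $\mu v_{ij}$. Both are continuous by dominated convergence, and $V(\mu)>0$. Lemma 5 gives
$$P(\mu)\le\frac{\mu}{1+\tau}V(\mu).\tag{2}$$
Hence small $\mu$ are feasible. Let $\mu^*$ be the supremum of the feasible $\mu$.

If $\mu^*=\infty$, then $V_i\ge\lim_{\mu\to\infty}V(\mu)=\sum_jv_{ij}$. So $x_{ij}=1$ almost surely whenever $v_{ij}>0$, and $(*)$ holds.

Otherwise, continuity gives $P(\mu^*)=\min(B_i,V(\mu^*))$. The equilibrium condition gives $V(\mu^*)\le V_i<B_i$. So $P(\mu^*)=V(\mu^*)$, and (2) yields $\mu^*\ge1+\tau$. Moreover,
$$\mu^*V_i-P_i\ge(\mu^*-1)V_i\ge(\mu^*-1)V(\mu^*)=\mu^*V(\mu^*)-P(\mu^*).$$
By truthfulness, the bid $\mu^*v_{ij}$ maximizes $\mu^*v_{ij}x_{ij}-p_{ij}$ against all rival bids. The display therefore shows that her actual bid is almost surely also a maximizer, on every query. This is marginal cost equalization at level $\mu^*$.

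Suppose $v_{ij}>0$. If some rival bid is positive, her threshold price $(U_i/M)^\tau$ has full support on $(0,\infty)$. Every bid below $\mu^*v_{ij}$ is then strictly suboptimal. If all rival bids are zero, every maximizer has $x_{ij}=1$. This proves $(*)$.

**Autobidding equilibria.** Suppose $V_i<B_i$. Either $\mu_i=A\ge1+\tau$, or $P_i=V_i>0$ and (2) gives $\mu_i\ge1+\tau$. So $(*)$ holds.

For existence, choose $\varepsilon\in(0,1]$ with $\varepsilon\sum_jv_{ij}\le B_i$ for all $i$. The function $f_i=\min(B_i,V_i)-P_i$ is continuous in the multipliers on $[\varepsilon,A]^n$. By (2), it is nonnegative when $\mu_i=\varepsilon$. By Brouwer's theorem, the map sending $\mu$ to the projection of $\mu+f(\mu)$ onto this box has a fixed point. There $f_i\ge0$, with equality unless $\mu_i=A$.

**Tightness.** Take no budgets. A common query is worth 1 to bidder 1 and $\varepsilon$ to the others. Each bidder $k\ge2$ also has a private query, worth $(1-\varepsilon)/n$ to her alone. Let $\mu_1=1+\tau$ and $\mu_k=(1+\tau)/\varepsilon$.

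By Lemma 5, every bidder has $V_i=P_i=1/n$. By truthfulness, any feasible deviation satisfies
$$(\mu_i-1)V_i'\le\mu_iV_i'-P_i'\le\mu_iV_i-P_i=(\mu_i-1)V_i.$$
So this is a pure Nash equilibrium, and an autobidding equilibrium for large $A$. It has $\mathrm{LW}=1$ and $\mathrm{OPT}=1+(1-\varepsilon)(1-1/n)$. ∎

## 4. Proof of Lemma 6

The claim is trivial if $b_i=0$, and it is invariant under scaling all bids.

**Two bidders.** Here $\tau=2$. Let the bids be $1$ and $u^2$, with $0\le u\le1$. The low bidder wins with probability $u/2$, and Lemma 5 gives
$$3(p_1+p_2)=1-\frac u2-(1-u)^2+\frac{u^3}2=u+\frac{u(1-u)^2}2\ge u.$$
The two values of $b_i(1-x_i)$ are $u/2$ and $u^2(1-u/2)\le u/2$, as required.

From now on $n\ge3$, so $1/n<\tau\le3/4$. Normalize $b_i=w_i=1$.

### 4.1 An identity for the slack

Let $K=[n]\setminus\{i\}$, $\delta_k=w_k-1$ and $L=1/\max_kw_k\le1$. Put $g(t)=\prod_{k\in K}(1-w_kt)$. Write $g_k$ and $g_{kl}$ for this product with the indicated factors omitted. These products are nonnegative and nonincreasing on $[0,L]$. Define
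$$c_k=\int_0^L(1-t)g_k\,dt,\qquad d_k=\int_0^Lg_k\,dt,\qquad I_{kl}=\int_0^Lt\,g_{kl}\,dt.$$
Then $x_i=\int_0^Lg$ and $x_k=w_kc_k$, so $x_k-x_i=\delta_kd_k$.

Let $h$ be a highest bidder, with $h=i$ if possible. Set
$$C=\int_L^\infty t^{-1-\tau}\prod_{l\ne h}(1-w_lt)_+\,dt,\qquad\varphi(w)=\frac{w^\tau-1}\tau.$$
By Lemma 5 and $\sum_kx_k=1$,
$$(1+\tau)\sum_kp_k=1+\tau\Big(\sum_{k\in K}\varphi(w_k)x_k-C\Big).$$
By the choice of $\tau$,
$$\frac n{n-1}(1-x_i)=1+\tau\Big(1-\frac1n\Big)\sum_{k\in K}(x_k-x_i).$$
So we must show that
$$T:=\sum_{k\in K}\Big[\varphi(w_k)x_k-\Big(1-\frac1n\Big)\delta_kd_k\Big]-C\ \ge0.$$

Put $D(w)=w\varphi(w)-(w-1)$ and $\gamma=(1+\tau)/2$. Since $D(1)=D'(1)=0$ and $D''(w)=2\gamma w^{\tau-1}$,
$$D(w)\ge\gamma(1-w)_+^2\qquad(w\ge0).\tag{3}$$

The $k$th summand of $T$ equals $c_kD(w_k)+\frac{\delta_k}n\int_0^L(1-nt)g_k\,dt$. Using $w_l(1-t)=(1-w_lt)+\delta_l$, we find
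$$\frac d{dt}\big[t(1-t)g_k\big]=(1-nt)g_k-t\sum_{l\in K\setminus\{k\}}\delta_lg_{kl}.$$
Integrating gives
$$T=\sum_{k\in K}c_kD(w_k)+\frac1n\sum_{k\ne l}\delta_k\delta_lI_{kl}+\frac{L(1-L)}n\sum_{k\in K}\delta_kg_k(L)-C,\tag{4}$$
where the second sum runs over ordered pairs in $K$.

### 4.2 Bidder $i$ is a highest bidder

Here $L=1$ and all $\delta_k\le0$. Let $\beta=\prod_{k\in K}(1-w_k)$. If $\beta=0$, then $C=0$ and (4) gives $T\ge0$.

Suppose $\beta>0$, and put $\omega_k=w_k|\varphi(w_k)|/(1-w_k)$. Monotonicity of $g_k$ and $g_{kl}$ gives
$$c_kD(w_k)\ge\frac\beta2(1-\omega_k),\qquad\delta_k\delta_lI_{kl}\ge\frac\beta2.$$

Choose $k$ maximizing $\omega_k$, and write $\omega=\omega_k$ and $w=w_k$. For $t\ge1$, the product in $C$ is at most $\beta(1-wt)_+/(1-w)$. If $w>0$, integration by parts gives
$$C\le\frac\beta\tau\Big(1-\frac w{1-w}\int_1^{1/w}t^{-\tau}dt\Big)\le\frac\beta\tau(1-\omega),$$
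because $\int_1^{1/w}t^{-\tau}dt\ge\int_1^{1/w}t^{-1-\tau}dt=|\varphi(w)|$. If $w=0$, the final bound is immediate.

Since $\frac1\tau=\frac{n-1}2+\frac{(n-1)(n-2)}{2n}$, identity (4) yields
$$T\ge\beta\omega\,\frac{(n-1)(n-2)}{2n}\ge0.$$

### 4.3 Bidder $i$ is not a highest bidder

Now $h\in K$ and $w_h=1/L>1$. Put $K'=K\setminus\{h\}$, $a=1-L$ and $\beta=g_h(L)$. Also put
$$\chi=LD(1/L)=\int_L^1(t^{-1-\tau}-1)\,dt,\qquad\psi=\int_L^1t^{-1-\tau}(1-t)\,dt.$$
We treat the terms of (4) in turn.

- We have $C\le\beta\psi$.
- Since $g_k(L)=0$ for $k\ne h$, the third term equals $\beta a^2/n$.
- A cross term is negative only if its two $\delta$'s have opposite signs. Fix $l$ with $\delta_l<0$, so that $l\in K'$. Since $\delta_k\le aw_k$ and $g_l(L)=0$,
$$\sum_{k:\delta_k>0}\delta_kI_{kl}\le a\int_0^Lt\,(-g_l')\,dt=a\,d_l.$$
So the second term is at least $-\frac{2a}n\sum_{l\in K'}(1-w_l)_+d_l$.
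- Integration by parts gives
$$c_hD(w_h)=\beta\Big(1-\frac L2\Big)\chi+\frac\chi L\sum_{k\in K'}w_k\int_0^L\Big(t-\frac{t^2}2\Big)g_{hk}\,dt.$$

For $k\in K'$ we have $g_k=(1-t/L)g_{hk}$. Collecting terms,
$$T\ge\sum_{k\in K'}J_k-\beta\Delta,\qquad\text{where }\ \Delta=\psi-\Big(1-\frac L2\Big)\chi-\frac{a^2}n\tag{5}$$
and
$$J_k=\int_0^L\Big[\Big(1-\frac tL\Big)\Big((1-t)D(w_k)-\frac{2a}n(1-w_k)_+\Big)+\frac{\chi w_k}L\Big(t-\frac{t^2}2\Big)\Big]g_{hk}\,dt.$$

Each of the $n-3$ factors of $g_{hk}$ is a convex combination of $1$ and $1-t/L$. Hence
$$g_{hk}(t)=\sum_{m=1}^{n-2}\pi_{km}(1-t/L)^{m-1},\qquad\pi_{km}\ge0,\quad\pi_{k1}=g_{hk}(L)\ge\beta.$$
Evaluating the resulting Beta integrals gives
$$J_k=L\sum_{m=1}^{n-2}\frac{\pi_{km}}{m+1}F_m(w_k),\qquad F_m(w)=\Big(1-\frac L{m+2}\Big)\Big(D(w)+\frac{w\chi}m\Big)-\frac{2a}n(1-w)_+.$$

It remains to prove two scalar estimates.

**Claim A.** For $w\ge0$, we have $F_1(w)\ge a^2/12$, and $F_m(w)\ge0$ for $2\le m\le n-2$.

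**Claim B.** $\Delta\le(n-2)La^2/24$.

Claim A gives $J_k\ge\beta La^2/24$ for each of the $n-2$ indices $k\in K'$. Then (5) and Claim B give $T\ge0$.

*Proof of Claim A.* Since $t^{-1-\tau}-1\ge(1+\tau)(1-t)$, we have $\chi\ge\gamma a^2$. Put $u=(1-w)_+$ and $\kappa=\gamma(m+1+a)/(m+2)$. Use (3) and $w\ge1-u$, and then minimize over real $u$:
$$F_m(w)\ge\kappa\Big(u^2+\frac{(1-u)a^2}m\Big)-\frac{2au}n\ge\frac{\kappa a^2}m\Big(1-\frac{z^2}4\Big),$$
where
$$z=\frac a{\sqrt m}+\xi\,\frac{m+2}{m+1+a},\qquad\xi=\frac{4\sqrt m}{n(1+\tau)}.$$
As $z$ is convex in $a\in[0,1]$,
$$0\le z\le\max\Big\{\frac{m+2}{m+1}\,\xi,\ \frac1{\sqrt m}+\xi\Big\}.$$
Also $n(1+\tau)>n+1\ge m+3\ge2\sqrt{3m}$, so $\xi<2/\sqrt3$. For $m\ge2$ this gives $z<2$, and hence $F_m\ge0$.

For $m=1$ we have $z\le1+\xi$ and $\kappa\ge(1+\tau)/3$.

- If $n\ge5$, then $\xi\le2/3$. So $F_1\ge\frac13\cdot\frac{11}{36}a^2\ge a^2/12$.
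- If $n\in\{3,4\}$, then $\xi\le16/21$ and $\tau\ge4/9$. So $F_1\ge\frac{13}{27}\cdot\frac{395}{1764}a^2\ge a^2/12$. ∎

*Proof of Claim B.* Let $\chi_0=\int_L^1(t^{-1}-1)\,dt=\ln(1/L)-a$. Then
$$\chi-\psi=\int_L^1(t^{-\tau}-1)\,dt\ge\tau\int_L^1\ln(1/t)\,dt=\tau(a^2-L\chi_0).$$
The inequality $t^{-1-\tau}\le(1-\tau)t^{-1}+\tau t^{-2}$ gives $L\chi\le(1-\tau)L\chi_0+\tau a^2$. Therefore
$$\Delta=\frac{L\chi}2-(\chi-\psi)-\frac{a^2}n\le\gamma L\chi_0-\Big(\frac\tau2+\frac1n\Big)a^2\le\gamma L\chi_0-\frac{3a^2}{2n}.$$

Put $s=L^{-1/2}\ge1$. From $2\ln s\le s-1/s=as$ we get
$$\chi_0\le a(s-1)=\frac{a^2s^2}{s+1}\le a^2\Big(s-\frac12\Big).$$
Hence
$$\frac\Delta{La^2}\le\gamma\Big(s-\frac12\Big)-\frac{3s^2}{2n}\le\frac{n\gamma^2}6-\frac\gamma2=\frac{n(1+\tau)^2-6(1+\tau)}{24}.$$
This is at most $(n-2)/24$ exactly when $n\tau(2+\tau)\le4+6\tau$. For $n\ge4$ that holds because $n\tau<2$. For $n=3$ it reads $99/16\le17/2$. ∎

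This completes the proof of Lemma 6.

## 5. The first-price auction: proof of Theorem 2

Let $r=n-1$.

**A revenue inequality.** On every query,
$$b_i(1-x_i)\le(1-1/n)\sum_kp_k.\tag{6}$$
If at most one bid is positive, the left side is zero. Otherwise scale the bids so that $b_k=x_k^{1/r}$. The function $x^{1/r}(1-x)$ is maximized at $x=1/(r+1)=1/n$, so the left side is at most $(1-1/n)n^{-1/r}$. By convexity, $\sum_kp_k=\sum_kx_k^{1+1/r}\ge n^{-1/r}$. This proves (6).

**Marginal cost equalization.** Fix a bidder $i$ and the rival bids, and drop the index $i$. Let $Q$ be the set of queries that she values and on which some rival bid is positive. In a best response, she wins her other valued queries for free.

On $j\in Q$, winning with probability $x\in[0,1)$ requires the bid $b=s_j(x/(1-x))^{1/r}$, where $s_j=(\sum_{k\ne i}b_{kj}^r)^{1/r}$. The cost is $bx$, so the marginal cost is
$$b\,\mathcal E(x),\qquad\mathcal E(x)=1+\frac1{r(1-x)}.$$
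The marginal cost increases strictly from $0$ to $\infty$. The factor $\mathcal E$ plays the role of the elasticity in [3].

Consider a best response with $Q\ne\emptyset$. It has $P=\min(B,V)$, since otherwise she could slightly raise a bid in $Q$. Consequently no change can preserve $V$ and lower $P$. So she spends nothing on queries of value zero. Also, her marginal cost per unit of value is the same on all of $Q$, since otherwise she could shift value to a cheaper query. Thus, for some $\mu$,
$$b_j\,\mathcal E(x_j)=\mu v_j\qquad(j\in Q).\tag{7}$$
Small bids are feasible, so $V>0$. Hence $P>0$ and $\mu>0$, and $x_j>0$ for all $j\in Q$.

**The welfare bound.** Take a pure Nash equilibrium and a bidder with $V<B$. If $Q=\emptyset$, then $V=\sum_jv_j$ and (1) is immediate.

Otherwise $P=V$. If $\mu\le\mathcal E(0)$, then (7) would give $b_j<v_j$ on $Q$, and so $P<V$. Hence $\mu=\mathcal E(\theta)$ for some $\theta\in(0,1)$. For $j\in Q$, the equation $v_j/b_j=\mathcal E(x_j)/\mathcal E(\theta)$ has two consequences:

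- $v_j-b_j$ has the same sign as $x_j-\theta$;
- $v_j/b_j\ge1-\theta$, because $(1-\theta)\mathcal E(\theta)=1-\theta+1/r\le\mathcal E(0)$.

These give the cases $y_j=1$ and $y_j=0$, respectively, of
$$y_j\big[v_j-b_j(1-x_j)\big]\le p_j+\frac{v_jx_j-p_j}\theta.\tag{8}$$
By linearity, (8) holds for all $y_j\in[0,1]$. It also holds outside $Q$, where $p_j=0$ and either $v_j=0$ or $x_j=1$.

Summed over $j$, the right side of (8) is $P+(V-P)/\theta=V$. Together with (6), this gives (1). By Lemma 4, the PoA is at most $2-1/n$.

**Existence.** Let bidders bid 0 on queries they do not value, and 1 on queries that they alone value. Put $\bar v=\sum_{i,j}v_{ij}$, which we may assume is positive, and
$$\mu_0=\min\Big(1,\min_i\frac{B_i}{\bar v}\Big),\qquad\varepsilon=\frac{\mu_0}3\min\{v_{ij}:v_{ij}>0\}.$$
Let all remaining bids range over $[\varepsilon,n\bar v]$.

In terms of her winning probabilities, each bidder maximizes a linear function over a compact convex set with a strictly feasible point. The maximizer is unique, because the midpoint of two maximizers would preserve $V$ and lower $P$. By Berge's theorem, it depends continuously on the rival bids.

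This best response stays in the box:

- A bid above $n\bar v$ would win with probability at least $1/n$. It would cost more than $\bar v$, which is infeasible.
- By (7), $\min(B,V)=P\le\mu V$, so $\mu\ge\mu_0$. A bid $b_j<\varepsilon$ would have $x_j\le1/2$ and $\mathcal E(x_j)\le3$. Then (7) would give $b_j\ge\mu_0v_j/3\ge\varepsilon$, a contradiction.

Brouwer's theorem now gives a pure Nash equilibrium. Tightness follows from Theorem 3(a). ∎

## 6. The lower bound: proof of Theorem 3

We adapt an argument of Caragiannis and Voudouris [5], who proved a $2-1/n$ lower bound for budget-constrained *utility* maximizers sharing a divisible good. Private queries, as in [1, 8, 10], take the place of their budgets.

**(a)** Let $q_k$ be bidder $k$'s maximum winning probability against zero bids. Fix a bid attaining it, and let $e_k$ be its expected payment. If $q_k=0$, a single query valued only by $k$ has an all-zero equilibrium of welfare zero, and we are done. So assume that all $q_k>0$.

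Take an equilibrium $b$ of the one-query instance in which all values equal $H$. Relabel the bidders so that $x_1(b)\le1/n$, and put $S=\sum_{k\ge2}p_k(b)$. Feasibility gives
$$Hx_1+S\le H.\tag{9}$$

Build a new instance. A common query is worth $H$ to bidder 1 and zero to the others. Each bidder $k\ge2$ has a private query, worth $(p_k(b)+e_k)/q_k$ to her alone. The bidders bid $b$ on the common query. Each $k\ge2$ places her fixed bid on her private query, and all other bids are zero.

Every $k\ge2$ has value equal to her spend, and she already obtains her largest possible value. Bidder 1 faces the same problem as before, since the new queries can only cost her money. So this profile is an equilibrium.

With $e=\sum_{k\ge2}e_k$, we have $\mathrm{LW}=Hx_1+S+e$ and $\mathrm{OPT}\ge H+S+e$. By (9),
$$\frac{\mathrm{OPT}}{\mathrm{LW}}\ge1+\Big(1-\frac1n\Big)\frac H{H+e}.$$
Since $e$ is bounded independently of $H$, letting $H\to\infty$ proves (a).

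**(b)** Choose the fixed bids so that each $q_k$ is within a factor $1+\eta$ of its supremum. On the common query, let bidders $2,\dots,n$ all bid a large number $b$. Let $\pi$ be the price per win at $(b,\dots,b)$, and put $H=\pi-1$.

If bidder 1 bids above $b$, her price exceeds $H$, so the bid is feasible only if it never wins. If she bids at most $b$, then $x_1\le1/n$ by monotonicity and anonymity. Give her a feasible bid of at most $b$ whose value is within a factor $1+\eta$ of her supremum.

By monotonicity of prices, $S\le\pi(1-x_1)$, so $Hx_1+S\le H+1$. The construction in (a) now gives an $\eta$-equilibrium with
$$\frac{\mathrm{OPT}}{\mathrm{LW}}\ge1+\Big(1-\frac1n\Big)\frac H{H+1+e}.$$
Let $b\to\infty$. ∎
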